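# A Short Proof for Common Tangents of Two Disjoint Polygons in Linear Time and Constant Workspace

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abrahamsen and Walczak showed that the common tangents of two disjoint simple polygons can be computed in linear time and constant workspace. We give a short proof that their algorithm is correct. The difficult step is to show that neither corner of support completes two laps of its polygon. We obtain it by applying the intermediate value theorem to one continuous angle function. The proof treats outer and separating tangents together and does not need general position.

## 1 Introduction

A common tangent of two polygons is a line that meets both and has each of them entirely on one side. It is *outer* when that side is the same for both polygons, and *separating* when it is not. For two disjoint simple polygons in general position, the number of common tangents is four, two, or zero, according as their convex hulls are disjoint, overlapping, or nested.

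Abrahamsen and Walczak [3] proved that these tangents can be found in linear time and *constant workspace*, that is, with read-only input and $O(1)$ words of writable memory. Their algorithm is a single loop, but its analysis is long. We give a short, self-contained analysis of the same algorithm with the same bounds. It also covers collinear corners, which are handled in [3] by symbolic perturbation.

For disjoint convex polygons, Preparata and Hong [12] found the outer common tangents in linear time. Overmars and van Leeuwen [11] achieved logarithmic time given a separating line, and Kirkpatrick and Snoeyink [9] did so without one. Simple polygons reduce to convex ones through a hull algorithm such as that of Melkman [10], but the hulls must then be stored. Geometric algorithms with constant workspace were studied by Asano et al. [4] and are surveyed by Banyassady et al. [5]. In this model, Barba et al. [6] describe an algorithm of Pilz for the hull edges of a simple chain that cross a given line. Abrahamsen [1] found the separating common tangents, and also the outer ones when the hulls are disjoint. Abrahamsen and Walczak settled the remaining case in [2] and gave a unified treatment in [3], which is our point of comparison.

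The algorithm keeps a corner of support $q_k$ on each polygon $P_k$. It scans the two polygons in tandem, a technique that goes back to Even and Shiloach [7], and advances a corner of support when it finds a suitable corner on the wrong side of the line through $q_0$ and $q_1$. Everything rests on a bound of two laps for each $q_k$. In [3, Section 5], separating tangents are first reduced to outer ones by a projective transformation. The segments joining the polygons ("doors") are then ordered and given signs, the regions involved in an update are cut into "zones", and a "primary door" is followed through these decompositions. This takes five lemmas and five observations.

Our argument for an outer tangent is as follows. List the segments $q_0q_1$ in the order in which the algorithm produces them. We show that *a single lap of $P_0$ meets all of them in this order*. The corner $q_0$ always advances to the first point at which $P_0$ meets the next segment, so it cannot get ahead of that lap. To find the meeting points, let a point $z$ run around $P_0$ just outside it, and record, as a continuous real function, the angle by which the path $q_0,z,q_1$ bends at $z$. The first zero of this function moves forward with every update. For a separating tangent, a ray takes the place of the segment.

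The plan of finding a forward-moving barrier that $q_k$ cannot overtake comes from [1, 3], and our first zero is a continuous counterpart of the primary door. Lifting an angle over a convex domain of parameters is the device used by Hopf [8] for the theorem of turning tangents. What is new here is the use of such an angle in place of the doors, the zones, and the projective reduction.

Section 2 fixes notation, and Section 3 recalls the algorithms and states the theorems. Section 4 derives the theorems from the two-lap bound, along the lines of [1, 3]. Section 5 contains the new proof of that bound, and Section 6 has some closing comments.

## 2 Basic terminology and notation

We mostly keep the notation of [3]. For distinct points $a$ and $b$, we write $ab$ for the closed segment and $\mathcal L(a,b)$ for the line oriented from $a$ to $b$. Put $\det^\star(a,b,c)=\det(b-a,c-a)$. The closed half-planes to the left and right of $\mathcal L(a,b)$ are
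$$\mathrm{LHP}(a,b)=\{c:\det{}^\star(a,b,c)\ge0\},\qquad \mathrm{RHP}(a,b)=\{c:\det{}^\star(a,b,c)\le0\}.$$
The convex hull of three points, possibly collinear, is denoted by $\Delta(a,b,c)$.

Throughout, $P_0$ and $P_1$ are disjoint simple polygons, viewed as closed curves, so one may enclose the other. The corners of $P_k$ are $p_k[0],\dots,p_k[n_k-1]$. We extend $p_k$ to all real arguments, with period $n_k$, by linear interpolation, and we put $P_k[x,y]=\{p_k[t]:x\le t\le y\}$. Let $K$ be the convex hull of $P_0\cup P_1$. *General position* means that no three corners are collinear. It is assumed only where stated.

We use the Jordan curve theorem for polygons, the basic properties of winding numbers, and two further standard facts.

- **(T1)** A continuous, nowhere zero, complex function on a convex subset of $\mathbb R^3$ has a continuous real-valued argument.
- **(T2)** If distinct points $a,b,c,d$ occur in this cyclic order on the boundary of a convex polygonal region, then within that region every path from $a$ to $c$ meets every path from $b$ to $d$.

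The following conditions are clearly necessary for the existence of an outer and a separating common tangent, respectively.

- **(O)** Each of $P_0$ and $P_1$ has a corner on the boundary of $K$.
- **(S)** Some line has $P_0$ in one of its closed half-planes and $P_1$ in the other.

Their sufficiency will follow from our analysis. The next lemma is folklore and serves only to translate our statements into those of [3].

**Lemma 2.1.** *If the convex hulls of $P_0$ and $P_1$ are not nested, then (O) holds. If they are disjoint, then (S) holds. In general position, both converses hold, and a common tangent $\mathcal L(a,b)$ with corners $a\in P_0$ and $b\in P_1$ is determined by the sides on which $P_0$ and $P_1$ lie.*

*Proof.* If $P_k$ has no corner on the boundary of $K$, then $K$ is the hull of $P_{1-k}$. Conversely, if $K$ is the hull of $P_{1-k}$, a corner of $P_k$ on its boundary is collinear with two corners of $P_{1-k}$. Disjoint hulls are separated by a line. Conversely, if (S) holds and the hulls meet, then they meet on the line from (S), which therefore contains three corners.

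Let $\mathcal L(a,b)$ and $\mathcal L(a',b')$ be different common tangents with the same sides, in general position. If they are outer, then $ab$ and $a'b'$ are edges of $K$ directed the same way around $K$, and (T2) makes the polygons intersect. If they are separating, say with $P_1$ on the left, then $\det(b-a,b'-a')>0$ and likewise $\det(b'-a',b-a)>0$, which is absurd. ∎

## 3 Algorithms

The problem has four cases. Each prescribes half-planes $\mathcal H_0(a,b)$ and $\mathcal H_1(a,b)$ and the directions in which the polygons are traversed.

| case | tangent | $\mathcal H_0$ | $\mathcal H_1$ | orientation of $P_0$ | orientation of $P_1$ |
|---|---|---|---|---|---|
| 1 | outer | RHP | RHP | counterclockwise | clockwise |
| 2 | outer | LHP | LHP | clockwise | counterclockwise |
| 3 | separating | RHP | LHP | clockwise | clockwise |
| 4 | separating | LHP | RHP | counterclockwise | counterclockwise |

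We may assume that the arrays have these orientations. Indeed, the signed area of a polygon can be computed in one pass, and an array can be read backwards.

Given a pair of indices $(s_0,s_1)$, we abbreviate $q_k=p_k[s_k]$. The pair is a *solution* if $P_k\subset\mathcal H_k(q_0,q_1)$ for both $k$. Every common tangent passes through a corner of each polygon, so it arises from a solution to one of the cases. We call cases 1–2 *feasible* when (O) holds, and cases 3–4 *feasible* when (S) holds. An infeasible case has no solution.

Here is **Algorithm 2** of [3]. In the pseudocode, `q_k` always refers to the current value of `s_k`.

```
 1  s_0, v_0, s_1, v_1, u ← 0;   b_0, b_1 ← false
 2  while s_0 < 2n_0 and s_1 < 2n_1 and (v_0 < s_0+n_0 or v_1 < s_1+n_1)
 3      v_u ← v_u + 1
 4      if p_u[v_u] ∉ H_u(q_0, q_1) and not b_u
 5          if q_{1−u} ∈ Δ(q_u, p_u[v_u − 1], p_u[v_u])
 6              b_u ← true
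 7          else
 8              s_u ← v_u;   v_{1−u} ← s_{1−u};   b_{1−u} ← false
 9      u ← 1 − u
10  if s_0 ≥ 2n_0 or s_1 ≥ 2n_1 or b_0 or b_1
11      return "no solution"
12  return (s_0, s_1)
```

**Algorithm 1** of [3] omits lines 5–7 and executes line 8 whenever the test in line 4 succeeds. We call $(s_0,s_1)$ the *candidate*, $\mathcal L(q_0,q_1)$ the *candidate line*, and an execution of line 8 an *update*.

**Theorem 3.1.** *Algorithm 1 takes linear time and constant workspace. It returns a solution in each of the four cases if the convex hulls are disjoint, and it reports "no solution" in every infeasible case.*

**Theorem 3.2.** *Algorithm 2 takes linear time and constant workspace. It returns a solution in every feasible case and reports "no solution" in every infeasible case.*

In general position, Lemma 2.1 turns these statements into the two theorems of [3]. Thus Algorithm 2 finds both outer common tangents unless the hulls are nested, and it finds both separating common tangents exactly when the hulls are disjoint. In particular, it decides how the hulls are related.

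## 4 Correctness of Algorithm 1 and Algorithm 2

Cut the run of either algorithm after every update, and call the pieces *phases*. A phase begins with $v_k=s_k$ and $b_k=\mathtt{false}$ for both $k$. It then advances $v_0$ and $v_1$ alternately, testing corners against a fixed candidate line.

**Lemma 4.1.** *Both algorithms use constant workspace and stop after at most $6(n_0+n_1)$ iterations.*

*Proof.* By line 2, a phase has at most $2\max(n_0,n_1)$ iterations. A phase of $j$ iterations that ends with an update increases $s_0+s_1$ by $\lceil j/2\rceil$. The last phase starts with $s_0+s_1<2(n_0+n_1)$, so fewer than $4(n_0+n_1)$ iterations precede it. The variables are three bits and four integers of value $O(n_0+n_1)$. ∎

**Lemma 4.2.** *Between iterations of either algorithm, $b_k=\mathtt{false}$ implies $P_k[s_k,v_k]\subset\mathcal H_k(q_0,q_1)$. When the test in line 4 succeeds, there is $w\in[v_u-1,v_u)$ such that $p_u[w]\in\mathcal L(q_0,q_1)$ and $P_u[s_u,w]\subset\mathcal H_u(q_0,q_1)$. The test in line 5 then succeeds if and only if $q_{1-u}$ lies strictly between $q_u$ and $p_u[w]$.*

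*Proof.* The first corner of $P_k$ found outside $\mathcal H_k(q_0,q_1)$ in a phase either sets $b_k$ or ends the phase. This gives the first two claims, with $p_u[w]$ the unique point of the last scanned edge on the candidate line. The triangle in line 5 meets that line exactly in the segment from $q_u$ to $p_u[w]$. The ends of this segment lie on $P_u$, so neither is $q_{1-u}$. ∎

The next lemma is the two-lap bound. We prove it in Section 5.

**Lemma 4.3.** *In a feasible case, Algorithm 2 keeps $s_0<2n_0$ and $s_1<2n_1$ throughout its run.*

**Lemma 4.4.** *In a feasible case, the loop of Algorithm 2 ends with $b_0=b_1=\mathtt{false}$.*

*Proof.* By Lemma 4.3, the loop ends with $v_0\ge s_0+n_0$ and $v_1\ge s_1+n_1$. Suppose that $b_k=\mathtt{true}$ at that time. Put $L=\mathcal L(q_0,q_1)$ and $H=\mathcal H_k(q_0,q_1)$. By Lemma 4.2, $P_k$ contains a path in $H$ from $q_k$ to a point $c\in L$ such that $q_{1-k}$ lies strictly between $q_k$ and $c$. This path avoids $q_{1-k}$, so it is not contained in $L$. Since $P_k$ also has a corner outside $H$, it has points strictly on both sides of $L$. Hence the open segment between $q_k$ and $c$ lies in the interior of the hull of $P_k$. As it contains $q_{1-k}$, condition (S) fails.

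We are therefore in case 1 or 2, and $\mathcal H_{1-k}(q_0,q_1)=H$. We claim that $P_{1-k}$ contains a path in $H$ from $q_{1-k}$ to a boundary point $d$ of $K\cap H$ that is not on the segment $q_kc$. If $b_{1-k}=\mathtt{true}$, Lemma 4.2 gives such a path, ending on $L$ beyond $q_k$. Otherwise $P_{1-k}\subset H$, and we take for $d$ a corner of $P_{1-k}$ on the boundary of $K$, which exists by (O). Now $q_k,q_{1-k},c,d$ occur in this order on the boundary of $K\cap H$. By (T2), the polygons intersect, a contradiction. ∎

*Proof of Theorems 3.1 and 3.2.* Lemma 4.1 gives the time and workspace bounds. Either algorithm reaches line 12 only with $v_k\ge s_k+n_k$ and $b_k=\mathtt{false}$ for both $k$, and then the candidate is a solution by Lemma 4.2. In particular, both algorithms report "no solution" in an infeasible case. In a feasible case, Algorithm 2 reaches line 12 by Lemmas 4.3 and 4.4. Finally, if the hulls are disjoint, then all four cases are feasible and the test in line 5 never succeeds, so Algorithm 1 has the same run as Algorithm 2. ∎

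## 5 Proof of Lemma 4.3

### 5.1 Reduction to two cases

Fix a feasible case. We use only the fact that the candidate starts at $(0,0)$ and undergoes finitely many updates of the following form, given by Lemma 4.2. Here $q_0$ and $q_1$ denote the corners before the update.

- **(U)** An index $s_u$ changes from $s$ to an integer $v>s$ with $p_u[v]\notin\mathcal H_u(q_0,q_1)$. For some $w\in[v-1,v)$, we have $P_u[s,w]\subset\mathcal H_u(q_0,q_1)$, and $p_u[w]$ lies on the open ray from $q_{1-u}$ through $q_u$.

We call $q_{1-u}$ the *pivot* of the update. This setting is preserved by exchanging the names of the polygons, which swaps cases 1 and 2. It is also preserved by reflecting the plane, which swaps case 1 with 2 and case 3 with 4. So it suffices to prove $s_0<2n_0$ in cases 1 and 4. In both of them, $P_0$ is counterclockwise.

### 5.2 Auxiliary concepts

For $a\in P_0$ and $b\in P_1$, define the *gate* $G(a,b)$ to be the segment $ab$ in case 1, and the closed ray from $a$ pointing away from $b$ in case 4. In both cases, $a\in G(a,b)$. Let $G_0,\dots,G_m$ be the gates $G(q_0,q_1)$ of the successive candidates, so that the $i$th update replaces $G_{i-1}$ by $G_i$.

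**Observation 5.1.** *Let the $i$th update be as in (U), and let $z\in G_i$ be different from the pivot. For real $\xi\in[s,v]$, let $(a_\xi,b_\xi)$ be the pair $(q_0,q_1)$ with $q_u$ replaced by $p_u[\xi]$. Then*

- *(a) $z\notin\mathcal H_0(a_\xi,b_\xi)$ for all $\xi\in[w,v)$;*
- *(b) $z\notin G(a_\xi,b_\xi)$ for all $\xi\in[s,v)$.*

*Proof.* Let $R$ be the open ray from the pivot through $p_u[v]$. By (U), $\mathcal L(a_w,b_w)$ is the old candidate line with the same orientation, so $p_u[v]\notin\mathcal H_u(a_w,b_w)$. The quantity $\det^\star(a_\xi,b_\xi,p_u[v])$ is affine in $\xi\in[w,v]$ and vanishes at $v$, so its sign is constant on $[w,v)$. Hence
$$R\cap\mathcal H_u(a_\xi,b_\xi)=\emptyset\qquad\text{for all }\xi\in[w,v).\tag{1}$$
In case 4 with $u=1$, the point $z$ lies on the ray opposite to $R$, and $\mathcal H_0$ is the side opposite to $\mathcal H_u$. In all other situations, $z\in R$ and $\mathcal H_0=\mathcal H_u$. Either way, (1) gives (a).

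By the definition of a gate, $G(a_\xi,b_\xi)$ can share a point other than the pivot with $G_i$ only if $p_u[\xi]\in R$. But $p_u[\xi]$ lies in $\mathcal H_u(a_w,b_w)$ when $s\le\xi\le w$, and on the boundary of $\mathcal H_u(a_\xi,b_\xi)$ when $w\le\xi<v$. So (1) also gives (b). ∎

The second observation says that $P_0$ can be pushed slightly outwards.

**Observation 5.2.** *There is an integer $\rho\in[0,n_0)$ such that, for all small $\delta>0$, some closed curve $\gamma\colon[\rho,\rho+n_0]\to\mathbb R^2\smallsetminus(P_0\cup P_1)$ has the following properties:*

- *(a) $|\gamma(t)-p_0[t]|\le\delta$ for all $t$;*
- *(b) $\gamma$ has winding number $1$ around every point of $P_0$ and $0$ around every point of $P_1$;*
- *(c) $\gamma(\rho)\notin G(a,b)$ for all $a\in P_0$ and $b\in P_1$.*

*Proof.* There is a closed half-plane $N$ that contains all gates and has a corner $p_0[\rho]$ on its boundary. In case 1, take a supporting half-plane of $K$ at a corner given by (O). In case 4, translate the line from (S) until it touches $P_0$, and take the side containing $P_0$.

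Obtain $\gamma$ by moving each corner of $P_0$ a distance $\delta$ along the bisector of its outer angle and interpolating linearly. Then (a) holds. Since $P_0\subset N$, the outer bisector at $p_0[\rho]$ leaves $N$, which gives (c).

For small $\delta$, the displaced copy of an edge $e$ lies strictly on the outer side of $e$ and, seen from either end of $e$, within the angle between $e$ and the bisector. It therefore misses $e$ and the two adjacent edges. It also misses the other edges and $P_1$, which are at a positive distance from $e$. Thus $\gamma$ avoids $P_1$ and the closed region bounded by $P_0$.

The polygon $P_1$ lies outside this region, because feasibility gives it a point that is not interior to the hull of $P_0$. For small $\delta$, the curve $\gamma$ has the same winding numbers as $P_0$ around a fixed point inside $P_0$ and a fixed point of $P_1$, namely $1$ and $0$. Both the region and $P_1$ are connected, so (b) follows. ∎

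### 5.3 Proof of Lemma 4.3 for the remaining cases

**Lemma 5.3.** *There are real numbers $\rho\le t_0\le t_1\le\dots\le t_m\le\rho+n_0$ such that $p_0[t_i]\in G_i$ for all $i$.*

*Proof.* It suffices to find such numbers with $\gamma(t_i)\in G_i$, where $\gamma$ is the curve from Observation 5.2. Indeed, the gates are closed, so we can then let $\delta\to0$ along a sequence for which $(t_0,\dots,t_m)$ converges.

Identify the plane with $\mathbb C$. For $a\in P_0$, $b\in P_1$, and $z\notin\{a,b\}$, put
$$f(z,a,b)=\frac{z-a}{b-z}\ \text{ in case 1},\qquad f(z,a,b)=\frac{z-a}{a-b}\ \text{ in case 4}.$$
An orientation-preserving similarity takes $(a,b)$ to $(0,1)$, where $f$ becomes $z/(1-z)$ or $-z$. This shows that
$$f(z,a,b)\in(0,\infty)\iff z\in G(a,b),\qquad \operatorname{Im}f(z,a,b)>0\iff z\notin\mathcal H_0(a,b).\tag{2}$$

By (T1), the function $f(\gamma(t),p_0[x],p_1[y])$ has a continuous argument $\psi(t,x,y)$ on $[\rho,\rho+n_0]\times\mathbb R^2$. By Observation 5.2(c) and (2), $\psi(\rho,x,y)$ is never a multiple of $2\pi$. After adding a constant multiple of $2\pi$ to $\psi$, we therefore have
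$$-2\pi<\psi(\rho,x,y)<0\qquad\text{for all }x,y.$$
Observation 5.2(b) gives $\psi(\rho+n_0,x,y)=\psi(\rho,x,y)+2\pi>0$. Hence $t\mapsto\psi(t,x,y)$ has a first zero. Let $t_i$ be this first zero when $(x,y)$ is the candidate after $i$ updates. By (2), $\gamma(t_i)\in G_i$.

It remains to show that $t_{i-1}<t_i$. Let the $i$th update be as in (U). For $\xi\in[s,v]$, put
$$h(\xi)=\psi(t_i,\xi,s_1)\ \text{ if }u=0,\qquad h(\xi)=\psi(t_i,s_0,\xi)\ \text{ if }u=1.$$
Then $h$ is continuous and $h(v)=0$. The point $z=\gamma(t_i)$ lies on neither polygon, so it is not the pivot, and we may combine Observation 5.1 with (2). By part (a), $\sin h>0$ on $[w,v)$, so $h$ is positive just before $v$. By part (b), $h$ has no zero in $[s,v)$. Therefore $h(s)>0$. This says that, for the old candidate, $\psi$ is positive at $t=t_i$. It is negative at $t=\rho$, so its first zero $t_{i-1}$ is less than $t_i$. ∎

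*Proof of Lemma 4.3.* Let $\sigma_i$ be the value of $s_0$ after $i$ updates. We prove $\sigma_i\le t_i$ by induction, as in the usual argument that a greedy choice never overshoots. Initially, $\sigma_0=0\le\rho\le t_0$. For $i\ge1$, we have $\sigma_{i-1}\le t_{i-1}\le t_i$, which suffices if the $i$th update changes $s_1$.

Suppose that it changes $s_0$, so that the pivot is $q_1$. The point $p_0[t_i]$ differs from $q_1$ and lies on both $G_i$ and $G(p_0[t_i],q_1)$. Observation 5.1(b) gives $t_i\notin[\sigma_{i-1},\sigma_i)$, and so $\sigma_i\le t_i$.

Consequently, $s_0\le\rho+n_0<2n_0$ throughout the run. ∎

## 6 Concluding remarks

The proof shows where the two less obvious features of Algorithm 2 are needed. The prescribed orientations make $\psi$ gain $2\pi$ along $\gamma$ rather than lose it. The test in line 5 ensures that the candidate line has its old orientation when the moving point reaches $p_u[w]$. Without that test, the sign in Observation 5.1(a) can be reversed, and the first zero can move backwards.

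Theorem 3.2 shows that collinear corners require no perturbation, provided that line 5 tests membership in the closed, possibly degenerate, triangle. This includes the tangents that arise when the two hulls merely touch. A case may then have several solutions, and the algorithm returns one of them.

Abrahamsen and Walczak [3] ask whether an outer common tangent of two intersecting polygons can be computed within the same bounds. Our argument does not address this question, since it needs a curve $\gamma$ that separates one polygon from the other.
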